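\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,includehead,width=14cm,height=22.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of the invariance of refined broccoli numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of G\"ottsche and Schroeter that refined broccoli invariants do not depend on the position of the conditions. It covers every degree, any numbers of real and complex markings, and any set of fixed ends. We do not classify or resolve degenerate curves, and we compute no wall-crossing signs. Instead we record halves of curves as polyhedral chains in the plane with coefficients in a quantum torus, and use that the boundary of a boundary is zero.
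\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In \cite{GS19} G\"ottsche and Schroeter count rational plane tropical curves that pass through $r$ given points on edges and $s$ given points at vertices, and some of whose ends lie on given lines. The multiplicities depend on a variable $y$. The resulting \textit{refined broccoli invariants} extend the genus zero invariants of Block and G\"ottsche \cite{BG16,IM13}, and they link the broccoli invariants of \cite{GMS13} with tropical descendant invariants. The main theorem \cite[Theorem 4.1]{GS19} says that the count is the same for all conditions in general position.

The proof given there uses the wall-crossing method of Gathmann and Markwig \cite{GM07}. One lists the three kinds of codimension-one cells in the moduli space and all their resolutions. One then decides on which side of the wall each resolution lies, a step taken from the proof of \cite[Theorem 3.6]{GMS13}, and checks one identity for each kind of cell. Blechman and Shustin \cite{BS19} extend this method to marked vertices of higher valence. Refined multiplicities have also been expressed by commutators in a quantum torus \cite{FS15,Man,LP}, which turns one of the identities into the Jacobi identity. This does not by itself remove the study of walls. Mandel's proof of the consistency of refined theta functions \cite{Man} compares signs on the two sides of a wall, and Lanzat and Polyak \cite{LP} construct a cycle on a compactified moduli space.

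In this paper we prove the theorem (Theorem \ref{thm-invariance}) by a computation that takes place in the plane, for one collection of conditions at a time. Cutting an edge of a curve produces a \textit{rigid} and a \textit{flexible branch} (Definition \ref{def-branch}). The cut point of a rigid branch can move along a ray or a line, and that of a flexible branch in a polygon. Let $A$ be the weighted sum of these rays and lines, and $\Theta$ the weighted sum of the polygons. The curve count can be read off from $\Theta$ (Lemma \ref{lem-count}). By construction the boundary $d\Theta$ is the commutator $[A,\Theta]$ plus some rays (Lemma \ref{lem-boundary}), and $d^2=0$ forces these rays to cancel (Lemma \ref{lem-flat}). Invariance follows at once. This one cancellation replaces the list of walls, the resolutions, their signs and the three identities. No result from tropical geometry or on scattering diagrams is used.

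Several ingredients are borrowed. Rigid and flexible branches are versions of the tropical disks of Maslov index $0$ and $2$ of Gross \cite{Gro10}. The equation $d\Theta=[A,\Theta]$ is an analogue of his wall-crossing formula \cite[Theorem 4.12]{Gro10} and of the consistency of broken lines \cite{CPS,Man}. Square-zero labels are used in \cite{Gro10,GPS10}, and traces of products of theta functions are related to refined counts in \cite{Man}. Closest to our argument are the papers of Chan and Ma \cite{CM} and of Leung, Ma and Young \cite{LMY}. They interpret sums over disks as Maurer--Cartan elements and flat sections, through an asymptotic analysis of smooth differential forms. Our induction on the error term is the familiar one from Kuranishi's method, which they also use. What we add is that this mechanism works directly for finite sums of polygons, that real and complex markings only contribute a term commuting with $\Theta$, and that this gives the whole invariance theorem, fixed ends included.

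\section{Preliminaries and notation}\label{sec-pre}

\subsection{Refined broccoli curves}\label{sub-curves}
We recall the definitions of \cite{GS19}, writing $q=y^{1/2}$. Fix a \textit{degree} $\Delta=(v_1,\dots,v_n)$ of nonzero vectors in $\ZZ^2$ with sum zero, a set $F\subset\{1,\dots,n\}$, and integers $r,s\ge0$ with $r+2s+|F|=n-1$.

We consider metric trees $\Gamma$ whose unbounded edges are labeled by the set
\[L=\{x_1,\dots,x_{r+s},y_1,\dots,y_n\},\]
together with a continuous map $h:\Gamma\to\RR^2$ that is affine with integer direction vector on each edge and balanced at each vertex. The \textit{markings} $x_j$ are contracted by $h$, and the \textit{end} $y_i$ has outward direction vector $v_i$. The first $r$ markings are called \textit{real} and the others \textit{complex}. All edges except the markings are oriented, and $y_i$ points inwards exactly if $i\in F$. Such ends are called \textit{fixed}. Curves are taken up to isomorphism.

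\begin{definition}[Refined broccoli curves]\label{def-curve}
A curve $C$ as above is an \textit{(oriented) refined broccoli curve} if each vertex has one of the following types.
\begin{itemize}
\item[(I)] A real marking and two outgoing edges, with multiplicity $1$.
\item[(II)] Two incoming edges and one outgoing edge, with multiplicity $\frac{q^a-q^{-a}}{q-q^{-1}}$.
\item[(III)] A complex marking and three outgoing edges, with multiplicity $\frac{q^a+q^{-a}}{q+q^{-1}}$.
\end{itemize}
Here $a$ is the absolute value of the determinant of two of the three direction vectors at the vertex. Let $w$ be the lattice length of $v_i$ and $\varepsilon=(-1)^w$. The end $y_i$ has multiplicity $\frac{q^w+\varepsilon q^{-w}}{q+\varepsilon q^{-1}}$ if it is fixed and $\frac{q^w-\varepsilon q^{-w}}{w(q-\varepsilon q^{-1})}$ otherwise. The product of the multiplicities of all vertices and ends is denoted by $m_C(y)$.
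\end{definition}

Since $\Gamma$ is a tree, there are $n-2-s$ vertices of type (II), and so $n+r-2$ vertices in total. If this total is zero, the curve is a straight line with a fixed end and there is nothing to prove. We exclude this case.

A \textit{collection of conditions} $\calP$ consists of points $P_1,\dots,P_{r+s}\in\RR^2$ and of lines $Q_i$ parallel to $v_i$ for $i\in F$. These collections form a vector space of dimension $D=2(r+s)+|F|$. We write $\ev(C)=\calP$, and say that $C$ \textit{passes through} $\calP$, if $h(x_j)=P_j$ for all $j$ and $h(y_i)\subset Q_i$ for all $i\in F$.

There are finitely many combinatorial types of refined broccoli curves. The position of a vertex and the lengths of the bounded edges identify the curves of one type with the cone $\RR^2\times\RR_{>0}^{n+r-3}$. This cone has dimension $D$, and $\ev$ is linear on it. The collection $\calP$ is in \textit{general position} if it avoids all those images of these cones and of their faces that have dimension less than $D$. This is an open and dense condition.

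\begin{definition}[Refined broccoli invariant]
For $\calP$ in general position put
\[N^{rB}_{(r,s)}(y,\Delta,F,\calP)=\frac1{|G(\Delta,F)|}\sum_{\ev(C)=\calP}m_C(y),\]
where $C$ runs over refined broccoli curves, and $G(\Delta,F)$ is the group of permutations of the non-fixed ends that preserve their direction vectors.
\end{definition}

The group order, the factors of the ends and the product of the denominators of the vertices do not depend on $C$ or $\calP$. So it is enough to study
\[N(\calP)=\sum_{\ev(C)=\calP}\mu_C,\qquad\text{where}\quad
\mu_C=\prod_{\text{type (II)}}(q^a-q^{-a})\prod_{\text{type (III)}}(q^a+q^{-a}).\]

\begin{remark}[Local constancy]\label{rem-local}
The function $N$ is constant near each $\calP$ in general position. Indeed, only cones on which $\ev$ is injective contribute. Each contributes a constant times the indicator function of its image, and $\calP$ is not on the boundary of that image.
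\end{remark}

\subsection{Chains in the plane}\label{sub-chains}
A \textit{cell} is a nonempty, relatively open, possibly unbounded convex polyhedron in $\RR^2$. Thus it is a \textit{polygon}, an \textit{interval} or a point. Intervals carry an orientation. A \textit{chain} is a finite formal linear combination of cells over $\QQ(q)$, where reversing an interval changes its sign and the empty set counts as $0$.

The \textit{product} $XY$ of two cells is $X\cap Y$ if one of them is a polygon, with intervals keeping their orientation. For intervals with directions $u,u'$ it is $\sgn\det(u,u')\cdot(X\cap Y)$, which is $0$ if they are parallel. In all other cases it is $0$. This product is associative, polygons and points are central, and intervals anticommute.

The \textit{boundary} $dW$ of a polygon is the sum of its edges, oriented so that $W$ lies on their left. The boundary of an interval is its initial point minus its final point, omitting points at infinity. The boundary of a point is $0$. Then $d^2=0$.

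By the \textit{outline} of a polygon we mean its topological boundary, and by that of an interval its closure. Two such cells are \textit{transverse} if their outlines meet in finitely many points, none of which is a vertex of either cell.

\begin{lemma}[Rules for the boundary]\label{lem-rules}\leavevmode
\begin{itemize}
\item[(a)] If an interval $I$ is transverse to a polygon $W$, then
\[d(IW)=dI\,W-I\,dW=dW\,I+W\,dI.\]
\item[(b)] For pairwise transverse polygons, $d(W_1\cdots W_k)=\sum_l W_1\cdots dW_l\cdots W_k$.
\item[(c)] For a combination $f=\sum c_WW$ of polygons put $f(p)=\sum_{W\ni p}c_W$. Suppose that $p,p'$ lie on the outline of no polygon of $f$, and that the segment $pp'$ meets the outline of no interval with nonzero coefficient in $df$. Then $f(p)=f(p')$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The endpoints of $I\cap W$ are the endpoints of $I$ inside $W$ and the crossings of $I$ with edges $E$ of $W$. A crossing is an initial point exactly if $I$ passes to the left of $E$, so it contributes $EI=-IE$.

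(b) No two edges overlap. So the edges of $\bigcap W_l$ are the nonempty intersections of an edge of one $W_l$ with all the other polygons.

(c) Move the segment slightly so that it avoids all vertices and crosses edges transversally. At each crossing $f$ jumps by the signed sum of the coefficients in $df$ of the intervals crossed there, which is zero.
\end{proof}

\subsection{A quantum torus with labels}\label{sub-torus}
For $S\subset L$ put $u_S=-\sum_{y_i\in S}v_i$. Let $\TT$ be the $\QQ(q)$-algebra with basis $(e_S)_{S\subset L}$ and product
\[e_Se_T=\begin{cases}q^{\det(u_S,u_T)}\,e_{S\cup T}&\text{if }S\cap T=\emptyset,\\0&\text{otherwise.}\end{cases}\]
It is associative because $\det$ is bilinear. For disjoint $S,T$ with $\delta=\det(u_S,u_T)$ and $a=|\delta|$ we have
\begin{equation}\label{eq-comm}
\begin{aligned}
e_Se_T-e_Te_S&=\sgn(\delta)\,(q^a-q^{-a})\,e_{S\cup T},\\
e_Se_T+e_Te_S&=(q^a+q^{-a})\,e_{S\cup T}.
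\end{aligned}
\end{equation}
If $u_S=0$, then $e_S$ is central. This applies to $t_j:=e_{\{x_j\}}$. Let $\tr$ denote the coefficient of $e_L$. Complementary sets have opposite vectors, so $\tr$ vanishes on commutators.

From now on chains have coefficients in $\TT$. We write them as $X=\sum_Se_SX_S$ with ordinary chains $X_S$, multiply coefficients and cells separately, and put $\tr X=X_L$ and $[X,Y]=XY-YX$. Then $\tr[X,Y]=0$ whenever $Y$ consists of polygons.

\section{Branches and their count}\label{sec-branch}

\subsection{Rigid and flexible branches}
Cut an unmarked edge of a curve at an interior point. In each half we call this point the \textit{root} and its edge the \textit{root edge}. The next definition describes the combinatorial types of such halves, and the possible positions of the root for given conditions $\calP$.

\begin{definition}[Branches]\label{def-branch}
A \textit{branch} $b$ is a rooted tree built by the rules below. It is either \textit{rigid} or \textit{flexible}, and it has a set of labels $S_b\subset L$, a \textit{direction} $u_b=u_{S_b}$, a \textit{weight} $\mu_b$ and a \textit{locus} $Z_b\subset\RR^2$.

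A single end $y_i$ is a branch of weight $1$. It is rigid with locus $Q_i$ if $i\in F$, and flexible with locus $\RR^2$ otherwise.

Any other branch $b$ arises by joining the roots of one or two branches $b_1,b_2$, and possibly a marking, at a new vertex, from which the new root edge leaves. No label may occur twice, and the pair $b_1,b_2$ is unordered. With $a=|\det(u_{b_1},u_{b_2})|$, the possibilities are:
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cllll}
&joined&$b$&$\mu_b$&$Y_b$\\\hline
(1)&real $x_j$; flexible $b_1$&rigid&$\mu_{b_1}$&$\{P_j\}\cap Z_{b_1}$\\
(2)&complex $x_j$; flexible $b_1,b_2$&rigid&$(q^a+q^{-a})\mu_{b_1}\mu_{b_2}$&$\{P_j\}\cap Z_{b_1}\cap Z_{b_2}$\\
(3)&rigid $b_1,b_2$&rigid&$(q^a-q^{-a})\mu_{b_1}\mu_{b_2}$&$Z_{b_1}\cap Z_{b_2}$\\
(4)&rigid $b_1$; flexible $b_2$&flexible&$(q^a-q^{-a})\mu_{b_1}\mu_{b_2}$&$Z_{b_1}\cap Z_{b_2}$
\end{tabular}
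\end{center}
We require $u_b\ne0$ in (2), and $a\ne0$ in (3) and (4). The locus is $Z_b=Y_b+\RR_{>0}\,u_b$.
\end{definition}

There are finitely many branches, and all have $u_b\neq0$. The following facts are immediate by induction. If $Y_b$ is nonempty, it is a point in (1)--(3), and an interval not parallel to $u_b$ in (4). So a nonempty flexible locus is a polygon. A nonempty rigid locus is a ray or a line parallel to $u_b$, and we orient it by $u_b$. Among the balanced maps of $b$ to the plane that satisfy the conditions with labels in $S_b$, the set $Y_b$ consists of the positions of the new vertex, and $Z_b$ of the positions of the root. The position of the root determines the map, because it determines the point of $Y_b$.

\begin{definition}[Generic conditions]
A collection $\calP$ in general position is \textit{generic} if nonempty loci $Z_b,Z_{b'}$ are transverse whenever $S_b\cap S_{b'}=\emptyset$, and $P_j$ is not on the outline of $Z_b$ whenever $x_j\notin S_b$.
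\end{definition}

\begin{remark}[Most conditions are generic]\label{rem-generic}
Translating all conditions with labels in $S_b$ by one vector translates $Z_b$, and moves neither $Z_{b'}$ nor $P_j$. For all vectors outside finitely many lines, the requirement in question is then met. So each of the finitely many requirements fails on a semialgebraic set without interior points. Hence the generic collections contain an open dense set.
\end{remark}

\subsection{The chains of branches}
We put
\[\br b=\mu_b\,e_{S_b}Z_b,\qquad A=\sum_{b\text{ rigid}}\br b,\qquad\Theta=\sum_{b\text{ flexible}}\br b.\]
Let $k_j=2$ if $x_j$ is real and $k_j=3$ if $x_j$ is complex.

\begin{lemma}[Counting curves by branches]\label{lem-count}
Let $\calP$ be in general position.
\begin{itemize}
\item[(a)] For each marking $x_j$, the chain $\tr(t_j\Theta^{k_j})$ has the value $k_jN(\calP)$ at $P_j$.
\item[(b)] For $i\in F$ and $p\in Q_i$, the chain $\Theta_{L\setminus\{y_i\}}$ has the value $N(\calP)$ at $p+\lambda v_i$ for all large $\lambda$.
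\end{itemize}
\end{lemma}

\begin{proof}
Only curves with $\mu_C\ne0$ matter. In such a curve $a\ne0$ at all vertices of type (II). Every bounded edge points to one of these, so it has nonzero direction. Rules (1)--(4) list all ways to single out an unmarked edge at a vertex of type (I)--(III). By induction, each half of the curve is therefore a branch. It is rigid if its root edge points towards the root, and flexible otherwise.

(a) Cut the curve at the vertex of $x_j$. This identifies the curves through $\calP$ with the sets of $k_j$ flexible branches whose labels partition $L\setminus\{x_j\}$ and whose loci contain $P_j$. The inverse is gluing, which is balanced because $u_L=0$. Each such set occurs in $\Theta^{k_j}$ in all orders. For $k_j=2$ the two orders give twice the product of the weights. For $k_j=3$ the six orders give $3(q^a+q^{-a})$ times this product, by \eqref{eq-comm} and the cyclic invariance of $\tr$. In both cases we get $k_j\mu_C$.

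(b) Cut the end $y_i$. This identifies the curves through $\calP$ with the flexible branches $b$ such that $S_b=L\setminus\{y_i\}$ and $Y_b$ meets $Q_i$, and we have $\mu_C=\mu_b$. Since $u_b=v_i$, the locus $Z_b$ contains $p+\lambda v_i$ for all large $\lambda$ if $Y_b$ meets $Q_i$, and is disjoint from $Q_i$ otherwise.
\end{proof}

\begin{lemma}[Boundaries of the loci]\label{lem-boundary}\leavevmode
\begin{itemize}
\item[(a)] $dA=A^2+B$, where $B$ commutes with $\Theta$.
\item[(b)] $d\Theta=[A,\Theta]+R$, where each $R_S$ is a combination of rays $p+\RR_{>0}\,u_S$ (and is zero if $u_S=0$). No interval of $[A,\Theta]_S$ is parallel to $u_S$.
\end{itemize}
\end{lemma}

\begin{proof}
The locus of a single end has boundary zero. For a branch made from two branches write $\delta=\det(u_{b_1},u_{b_2})$.

(a) In rules (1)--(3) we have $dZ_b=Y_b$. In rule (3), $Z_{b_1}Z_{b_2}=-Z_{b_2}Z_{b_1}=\sgn(\delta)Y_b$, so \eqref{eq-comm} gives
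\[d\br b=\br{b_1}\br{b_2}+\br{b_2}\br{b_1}.\]
These terms add up to $A^2$, since pairs with a common label or with $\delta=0$ have product zero. In rules (1) and (2), $d\br b$ equals
\[t_jP_j\br{b_1}\qquad\text{and}\qquad t_jP_j\bigl(\br{b_1}\br{b_2}+\br{b_2}\br{b_1}\bigr)\]
respectively. The sum $B$ of these terms is obtained from $\sum_jt_jP_j\Theta^{k_j-1}$ by deleting the components with $u_S=0$. The deleted components and the factors $t_jP_j$ are central, so $B$ commutes with $\Theta$.

(b) In rule (4), the edges of a nonempty $Z_b$ are the interval $Y_b=Z_{b_1}Z_{b_2}$ and the rays of direction $u_b$ from its endpoints. The polygon lies on the left of $Y_b$ exactly if $\det(u_{b_1},u_b)=\delta$ is positive. So, apart from these rays, $d\br b$ equals
\[\sgn(\delta)\,\mu_b\,e_{S_b}Y_b=[\br{b_1},\br{b_2}]\]
by \eqref{eq-comm}. These terms add up to $[A,\Theta]$, since pairs with a common label or with $\delta=0$ commute. Finally, $Y_b$ is not parallel to $u_b$.
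\end{proof}

\begin{example}[Lines through two points]
Let $\Delta=((-1,0),(0,-1),(1,1))$, $r=2$, $s=0$, $F=\emptyset$, and write $u_i=-v_i$. The rigid branches without $x_2$ have the three rays $P_1+\RR_{>0}u_i$ as loci. Apart from single ends, the flexible ones have weight $q-q^{-1}$, and their loci are the six cones $P_1+\RR_{>0}u_i+\RR_{>0}(u_i+u_l)$ with $i\ne l$. The cones for $(i,l)$ and $(l,i)$ have the same labels and lie on opposite sides of their common ray, so this ray cancels in $R$. The six cones tile the plane, and so the count does not depend on $P_2$.
\end{example}

\section{Proof of invariance for the refined broccoli count}\label{sec-inv}

We first show that the cancellation seen in the example always takes place. This lets us replace the conditions one at a time.

\begin{lemma}[Cancellation of the rays]\label{lem-flat}
If $\calP$ is generic, then $d\Theta=[A,\Theta]$.
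\end{lemma}

\begin{proof}
Only branches with disjoint labels contribute to a product, and their loci are transverse. So Lemma \ref{lem-rules}(a) applies, and together with Lemma \ref{lem-boundary} it gives
\begin{align*}
0=d^2\Theta&=[dA,\Theta]-A\,d\Theta-d\Theta\,A+dR\\
&=[A^2,\Theta]-A[A,\Theta]-[A,\Theta]A-AR-RA+dR\\
&=dR-AR-RA.
\end{align*}
Suppose that $R\ne0$, and choose a minimal set $S$ with $R_S\ne0$. Every branch has at least one label, so $(AR+RA)_S$ involves only components $R_T$ with $T\subsetneq S$. Hence $dR_S=0$. But $R_S$ is a combination of rays $p+\RR_{>0}\,u_S$, and $d$ sends distinct such rays to distinct points $p$. Thus $R_S=0$, a contradiction.
\end{proof}

\begin{theorem}[Invariance; {\cite[Theorem 4.1]{GS19}}]\label{thm-invariance}
For every degree $\Delta$ and all $r,s,F$ with $r+2s+|F|=|\Delta|-1$, the count $N^{rB}_{(r,s)}(y,\Delta,F,\calP)$ is the same for all collections $\calP$ of conditions in general position.
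\end{theorem}

\begin{proof}
Let $\calP,\calP'$ be in general position. We have to show that $N(\calP)=N(\calP')$. Pass from $\calP$ to $\calP'$ by replacing one condition at a time. Each collection in this sequence is a surjective linear function of the pair $(\calP,\calP')$. By Remark \ref{rem-generic}, an arbitrarily small perturbation of the pair makes all of them generic, and by Remark \ref{rem-local} it changes neither $N(\calP)$ nor $N(\calP')$. So we may assume that $\calP$ and $\calP'$ are generic and differ in a single condition.

Suppose that a point $P_j$ is replaced by $P_j'$, and let $k=k_j$. The chain $f=\tr(t_j\Theta^k)$ involves only branches without the label $x_j$, so it is the same for $\calP$ and $\calP'$. By Lemmas \ref{lem-rules}(b) and \ref{lem-flat},
\[df=\tr\Bigl(t_j\sum_{l=1}^{k}\Theta^{l-1}[A,\Theta]\,\Theta^{k-l}\Bigr)=\tr\,[A,t_j\Theta^k]=0.\]
By genericity, $P_j$ and $P_j'$ lie on the outline of no polygon of $f$. So $f(P_j)=f(P_j')$ by Lemma \ref{lem-rules}(c), and $N(\calP)=N(\calP')$ by Lemma \ref{lem-count}(a).

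Suppose that a line $Q_i$ is replaced by $Q_i'$, and let $S=L\setminus\{y_i\}$. Again $f=\Theta_S$ is the same for $\calP$ and $\calP'$. By Lemmas \ref{lem-flat} and \ref{lem-boundary}(b), no interval of $df=[A,\Theta]_S$ is parallel to $u_S=v_i$. So these intervals meet the closed strip between $Q_i$ and $Q_i'$ in a bounded set. Take $p\in Q_i$ and $p'\in Q_i'$. For large $\lambda$ the segment from $p+\lambda v_i$ to $p'+\lambda v_i$ misses their closures. Its endpoints then lie on the outline of no polygon of $f$, since these polygons are transverse to $Q_i$ and $Q_i'$. Lemmas \ref{lem-rules}(c) and \ref{lem-count}(b) give $N(\calP)=N(\calP')$.
\end{proof}

\begin{remark}[The wall-crossing relations]
The relations (A), (B) and (C) in the proof of \cite[Theorem 4.1]{GS19} have as counterparts the identities
\[[\Theta,\Theta]=0,\qquad[A^2,\Theta]=A[A,\Theta]+[A,\Theta]A,\qquad[\Theta^2,\Theta]=0,\]
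which hold in any associative algebra. All that remains of the signs of the resolutions is the question, in Lemma \ref{lem-boundary}(b), on which side of an interval a polygon lies.
\end{remark}

\begin{remark}[Marked vertices of higher valence]
Let the marking $x_j$ have any prescribed number $k_j\ge2$ of outgoing edges, where $\sum_j(k_j-1)+|F|=n-1$. Let a marked vertex with direction vectors $w_1,\dots,w_k$ contribute to $\mu_C$ the factor
\[\frac1k\sum_{\sigma\in\mathfrak S_k}q^{\sum_{l<m}\det(w_{\sigma(l)},w_{\sigma(m)})}.\]
By balancing, the exponent depends only on the cyclic order. So this factor is also the corresponding sum, without $\frac1k$, over the orderings of any $k-1$ of the vectors. If rules (1) and (2) are replaced by joining $x_j$ with $k_j-1$ flexible branches, then Lemma \ref{lem-count} and the formula for $B$ stay as they are. Hence the same proof shows that this count is invariant. Compare \cite{BS19}, where such vertices receive recursively defined weights, and \cite{Man}.
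\end{remark}

\begin{thebibliography}{GMS13}

\bibitem[BG16]{BG16}
F.~Block and L.~G\"ottsche, \emph{Refined curve counting with tropical geometry}, Compos. Math. \textbf{152} (2016), no.~1, 115--151.

\bibitem[BS19]{BS19}
L.~Blechman and E.~Shustin, \emph{Refined descendant invariants of toric surfaces}, Discrete Comput. Geom. \textbf{62} (2019), arXiv:1602.06471.

\bibitem[CM]{CM}
K.~Chan and Z.~N. Ma, \emph{Tropical counting from asymptotic analysis on Maurer--Cartan equations}, arXiv:1807.08159.

\bibitem[CPS]{CPS}
M.~Carl, M.~Pumperla, and B.~Siebert, \emph{A tropical view on Landau--Ginzburg models}, preprint, 2010.

\bibitem[FS15]{FS15}
S.~A. Filippini and J.~Stoppa, \emph{Block--G\"ottsche invariants from wall-crossing}, Compos. Math. \textbf{151} (2015), no.~8, 1543--1567.

\bibitem[GM07]{GM07}
A.~Gathmann and H.~Markwig, \emph{The numbers of tropical plane curves through points in general position}, J. reine angew. Math. \textbf{602} (2007), 155--177.

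\bibitem[GMS13]{GMS13}
A.~Gathmann, H.~Markwig, and F.~Schroeter, \emph{Broccoli curves and the tropical invariance of Welschinger numbers}, Adv. Math. \textbf{240} (2013), 520--574.

\bibitem[GPS10]{GPS10}
M.~Gross, R.~Pandharipande, and B.~Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010), no.~2, 297--362.

\bibitem[Gro10]{Gro10}
M.~Gross, \emph{Mirror symmetry for $\mathbb P^2$ and tropical geometry}, Adv. Math. \textbf{224} (2010), 169--245.

\bibitem[GS19]{GS19}
L.~G\"ottsche and F.~Schroeter, \emph{Refined broccoli invariants}, J. Algebraic Geom. \textbf{28} (2019), 1--41. Numbering as in arXiv:1606.09631.

\bibitem[IM13]{IM13}
I.~Itenberg and G.~Mikhalkin, \emph{On Block--G\"ottsche multiplicities for planar tropical curves}, Int. Math. Res. Not. (2013), no.~23, 5289--5320.

\bibitem[LMY]{LMY}
N.~C. Leung, Z.~N. Ma, and M.~B. Young, \emph{Refined scattering diagrams and theta functions from asymptotic analysis of Maurer--Cartan equations}, arXiv:1902.05765.

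\bibitem[LP]{LP}
S.~Lanzat and M.~Polyak, \emph{Pseudotropical curves}, arXiv:1812.00248.

\bibitem[Man]{Man}
T.~Mandel, \emph{Scattering diagrams, theta functions, and refined tropical curve counts}, arXiv:1503.06183.

\end{thebibliography}

\end{document}
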